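\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\tv}[1]{\left\Vert #1 \right\Vert_{\mathsf{TV}}}
\newcommand{\ga}{\mathsf{a}}
\newcommand{\gb}{\mathsf{b}}
\newcommand{\gu}{\mathsf{u}}
\newcommand{\gv}{\mathsf{v}}

\title{A Logarithmic Obstruction to Transporting\\ Random Walks on Polycyclic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

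\begin{abstract}
A finitely generated group is transport amenable when it carries almost invariant probability measures that can be moved onto their translates at bounded cost. Gournay raised the question of whether the distributions of a random walk can serve as such measures. We show that they can fail to do so on a transport amenable group, and even on a polycyclic one. For an explicit group $\bbZ^4\rtimes\bbZ^2$ and every lazy, symmetric, finitely supported generating walk, the cost after $n$ steps is of order $\log n$, and the total variation distance between walks started at neighboring points is of order $(\log n)/\sqrt n$.
\end{abstract}

\tableofcontents

\section{Introduction}

Two random walks started at neighboring points of a Cayley graph can be compared in two ways. The total variation profile $\TV_n$ is the distance between their laws after $n$ steps, and it tends to zero exactly when a lazy walk has the Liouville property. The transport cost $\TC_n$ is the Wasserstein distance between the same laws. By duality, these quantities are the best constants in the gradient estimates
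\[
\mathrm{Lip}(P^nf)\le \TV_n\,(\sup f-\inf f),\qquad \mathrm{Lip}(P^nf)\le \TC_n\,\mathrm{Lip}(f)
\]
for the transition operator $P$. On groups of polynomial growth, $\TV_n$ is of order $n^{-1/2}$ and $\TC_n$ is bounded.

Much less is known under exponential growth. Gournay \cite{Gou14} calls a group transport amenable if \emph{some} sequence of almost invariant measures has bounded transport cost. All polycyclic groups have this property. In \cite{Gou26} he asks whether the distributions of a random walk, which are the most natural candidates, can be used. They obviously cannot on a group that is not transport amenable, such as $\bbZ\wr\bbZ$. The open case is that of a group on which some sequence does work.

In this paper, we answer this question in the negative. We exhibit a metabelian polycyclic group on which $\TC_n\to\infty$ for every symmetric, finitely supported generating walk, and we find the exact orders of $\TC_n$ and $\TV_n$. The walk on this group is diffusive. The obstruction is that the current position remembers where one coordinate of the walk stood when another coordinate reached its maximum. Each dyadic scale at which this maximum may occur contributes the same amount to the cost.

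\subsection{Related work}

\subsubsection{The total variation profile}
For polynomial growth, sharp estimates follow from Gaussian bounds on the gradient of the heat kernel \cite{HSC93,Ale02}. For general groups, the standard upper bound controls $\TV_n^2$ by an entropy increment \cite{EK10,BDKY15}. It yields $\TV_n\le C\sqrt{L(n)/n}$ for a lazy walk, where $L(n)$ is the expected distance from the starting point. Hutchcroft and Lopez \cite{HL24} named the profile and related it to isoperimetry. Gournay \cite{Gou26} proves that $\TV_n\ge 1/(44L(n))$ when $L(n)\ge1$, and obtains the order $n^{-1/2}$ on the lamplighter group $(\bbZ/2\bbZ)\wr\bbZ$. Diffusive speed on polycyclic groups is studied in \cite{Tho13}. For a diffusive walk, the two general bounds place $\TV_n$ between $n^{-1/2}$ and $n^{-1/4}$.

\subsubsection{Transport amenability}
The notion was introduced in \cite{Gou14} to prove the vanishing of reduced $\ell^p$-cohomology in degree one. It holds for groups with a controlled F{\o}lner sequence, which include the polycyclic groups \cite{Tes11}. In \cite[Section~2]{Gou26}, the cost $\TC_n$ is bounded by the first moment of the gradient of the heat kernel, and it is observed that no general estimate of this moment seems to be available.

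\subsection{Main contributions}
Let $G=\bbZ^4\rtimes\bbZ^2$ be the group of Definition~\ref{def:group}. One generator of $\bbZ^2$ acts on $\bbZ^4$ by a hyperbolic matrix and the other by a shear.

\subsubsection{Failure of bounded transport}
We prove (Theorem~\ref{thm:lower}) that every symmetric, finitely supported generating walk on $G$ satisfies
\[
\TC_n\ge c\log n,\qquad \TV_n\ge c\,\frac{\log n}{\sqrt n},\qquad n\ge 2,
\]
although $G$ is transport amenable (Proposition~\ref{prop:amenable}). Passing to a subsequence or averaging over time does not help (Corollary~\ref{cor:mixtures}).

\subsubsection{Sharp rates}
Both lower bounds are attained, up to constants, by every lazy walk (Theorem~\ref{thm:upper}). The upper bound on $\TC_n$ rests on a moment estimate for the gradient of the heat kernel that is valid on any group with diffusive fourth moments (Theorem~\ref{thm:moment}).

\subsection{Notation and setting}
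For a group with identity $e$ and finite symmetric generating set $S$, we write $|g|$ for the word length and $d(g,h)=|g^{-1}h|$. The left translate of a measure $\nu$ is $(g\nu)(x)=\nu(g^{-1}x)$. We set $\tv{\nu-\nu'}=\frac12\sum_x|\nu(x)-\nu'(x)|$, and we let $W(\nu,\nu')$ be the infimum of $\bbE\,d(X,X')$ over all couplings of $\nu$ and $\nu'$. Leaving the common mass in place and routing the rest through $e$ gives
\begin{equation}\label{eq:routing}
W(\nu,\nu')\le\sum_x|x|\,|\nu(x)-\nu'(x)|.
\end{equation}
The group is \emph{transport amenable} if there are finitely supported probability measures $\nu_r$ such that, for each $s\in S$, we have $\tv{s\nu_r-\nu_r}\to0$ and $\sup_rW(s\nu_r,\nu_r)<\infty$.

Throughout, $\mu$ is a symmetric, finitely supported probability measure whose support generates the group. We call it \emph{lazy} if $\mu(e)>0$. The walk is $X_n=\xi_1\cdots\xi_n$, with independent steps of law $\mu$. We write $\mu_n$ for its law and $P^nf(g)=\bbE f(gX_n)$, and define
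\[
\TV_n=\max_{s\in S}\tv{s\mu_n-\mu_n},\qquad \TC_n=\max_{s\in S}W(s\mu_n,\mu_n).
\]
The sequence $\TV_n$ is non-increasing. Changing $S$ changes both quantities by bounded factors. The constants $c,C>0$ may depend on $\mu$ and may vary from line to line.

\subsection{Outline}
Section~\ref{sec:group} defines the group and checks that it is transport amenable. Section~\ref{sec:lower} contains the lower bounds and Section~\ref{sec:upper} the upper bounds. Appendix~\ref{sec:Z} recalls classical estimates for walks on $\bbZ$, and Appendix~\ref{sec:proofs} contains the longer proofs.

\section{A polycyclic group with a shear}\label{sec:group}
Let $\lambda=(3+\sqrt5)/2$, so that
\begin{equation}\label{eq:three}
\lambda+\lambda^{-1}=3.
\end{equation}
Let $\calO=\bbZ\oplus\bbZ\lambda\subset\bbR$. This is a ring in which $\lambda$ is a unit. We denote by $y\mapsto\bar y$ the automorphism that exchanges $\lambda$ and $\lambda^{-1}$, and we put $\|y\|=\max\{|y|,|\bar y|\}$.

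\begin{definition}\label{def:group}
The group $G$ is the set $\calO^2\times\bbZ^2$ with the product
\[
(y,z,i,j)(y',z',i',j')=\bigl(y+\lambda^iy',\ z+\lambda^i(z'+jy'),\ i+i',\ j+j'\bigr).
\]
We write $A=\{(y,z,0,0)\}\cong\bbZ^4$. The set $S$ consists of
\[
\ga=(0,0,1,0),\qquad \gb=(0,0,0,1),\qquad \gu=(1,0,0,0),\qquad \gv=(0,1,0,0)
\]
and their inverses.
\end{definition}

Thus $G=A\rtimes\bbZ^2$ is polycyclic and metabelian. Write $\xi_k=(y_k,z_k,i_k,j_k)$ and $X_n=(Y_n,Z_n,I_n,J_n)$. Then $(I_n,J_n)$ is a symmetric random walk on $\bbZ^2$, the steps of $I$ generate $\bbZ$, and
\begin{equation}\label{eq:YZ}
Y_n=\sum_{k=1}^n\lambda^{I_{k-1}}y_k,\qquad Z_n=\sum_{k=1}^n\lambda^{I_{k-1}}(z_k+J_{k-1}y_k).
\end{equation}
We call $I_n$ the \emph{level} of the walk. We fix an integer $B\ge1$ that bounds $\|y_k\|$, $\|z_k\|$, $|i_k|$ and $|j_k|$.

\subsection{Word length and speed}

\begin{lemma}\label{lem:digits}
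There is an integer $C_0$ such that the following statements hold for all integers $R,n\ge1$.
\begin{enumerate}
\item If $\|y\|\le\lambda^R$, then $y=\sum_{|i|\le R}c_i\lambda^i$ with integers $|c_i|\le C_0$.
\item If $\|y\|,\|z\|\le\lambda^R$, then $|(y,z,i,j)|\le C(R+|i|+|j|)$.
\item $\bbE|X_n|^4\le Cn^2$.
\end{enumerate}
\end{lemma}

The proof, in Section~\ref{proof:digits}, is a greedy expansion in base $\lambda$.

\subsection{Measures with bounded cost}
The next statement is a special case of the results of \cite{Gou14,Tes11} recalled above. We include a direct proof.

\begin{proposition}\label{prop:amenable}
The group $G$ is transport amenable.
\end{proposition}

\begin{proof}
Let $\nu_r$ be the law of $\ga^i\gb^j\alpha$. Here $(i,j)$ is uniform on $\{-r,\dots,r\}^2$, and $\alpha$ is independent and uniform among the elements of $A$ whose four integer coordinates are at most $\lambda^{2r}$ in absolute value.

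Left multiplication by $\ga$ or $\gb$ shifts $(i,j)$, and so moves $\nu_r$ by $1/(2r+1)$ in total variation. Left multiplication by $\gu$ or $\gv$ shifts $\alpha$ by a vector with coordinates at most $Cr\lambda^r$, and so moves $\nu_r$ by at most $Cr\lambda^{-r}$. By Lemma~\ref{lem:digits}, $\nu_r$ is supported in a ball of radius $Cr$. The claim follows from \eqref{eq:routing}.
\end{proof}

\section{Lower bounds}\label{sec:lower}

\begin{theorem}\label{thm:lower}
For every symmetric, finitely supported generating measure $\mu$ on $G$, there is $c>0$ such that for all $n\ge2$,
\[
\TC_n\ge c\log n\qquad\text{and}\qquad\TV_n\ge c\,\frac{\log n}{\sqrt n}.
\]
\end{theorem}

The sums in \eqref{eq:YZ} are dominated by the times at which the level is close to its maximum, as is familiar for walks on affine groups \cite{LP97}. Informally, $\log_\lambda|Y_n|$ therefore records the maximal level, and $Z_n/Y_n$ records the value of $J$ at that time. We use this pair as a test statistic.

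\subsection{A Hardy-type inequality}
For $g=(y,z,i,j)$ with $y\ne0$, define
\[
w(g)=\Bigl(\log_\lambda|y|,\ \frac zy\Bigr)\in\bbR^2,\qquad
D(g)=\max\Bigl\{0,\ \log_\lambda\frac{|y|}{\lambda^i\,(1+|z/y-j|)}\Bigr\}.
\]
When $y=0$, we set $D(g)=0$, and every expression involving $w(g)$ is taken to be zero. Since $\ga g=(\lambda y,\lambda z,i+1,j)$ and $\gb g=(y,z+y,i,j+1)$, for $y\neq0$ we have
\begin{equation}\label{eq:equivariance}
w(\ga g)=w(g)+(1,0),\qquad w(\gb g)=w(g)+(0,1),\qquad D(\ga g)=D(\gb g)=D(g).
\end{equation}
Left translations thus shift $w$ exactly. In contrast, a step along an edge of the Cayley graph barely changes $w$ when $D$ is large.

\begin{lemma}\label{lem:edge}
If $D(g)\ge2$ and $s\in S$, then the first coordinate of $gs$ is nonzero, and
\[
|D(gs)-D(g)|\le1,\qquad \|w(gs)-w(g)\|_2\le3\lambda^{-D(g)}.
\]
\end{lemma}

The computation is given in Section~\ref{proof:edge}. We now test against a smoothed version of the vector field $w/\|w\|_2$, as in the usual proof of Hardy's inequality in the plane.

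\begin{proposition}\label{prop:hardy}
If $X$ has a finitely supported law $\nu$ on $G$, then
\[
\max_{s\in S}\tv{s\nu-\nu}\ge\frac1{24}\,\bbE\frac{1}{1+\|w(X)\|_2},\qquad
\max_{s\in S}W(s\nu,\nu)\ge\frac1{48}\,\bbE\frac{D(X)}{1+\|w(X)\|_2}.
\]
\end{proposition}

\begin{proof}
For $k=1,2$, let $F_k(w)=w_k/\sqrt{1+\|w\|_2^2}$, and let $e_k$ be the $k$th basis vector of $\bbR^2$. Each $F_k$ is $1$-Lipschitz and bounded by $1$, and
\[
\partial_kF_k(w)=\frac{1+w_{3-k}^2}{(1+\|w\|_2^2)^{3/2}}.
\]
For $t\in[0,1]$ we have $1+\|w+te_k\|_2^2\le3(1+\|w\|_2^2)$. Integrating in $t$ gives
\begin{equation}\label{eq:divergence}
\sum_{k=1}^2\bigl(F_k(w+e_k)-F_k(w)\bigr)\ge\frac{2+\|w\|_2^2}{3^{3/2}(1+\|w\|_2^2)^{3/2}}\ge\frac1{6(1+\|w\|_2)}.
\end{equation}
Put $\varphi_k=F_k\circ w$, $s_1=\ga$ and $s_2=\gb$. By \eqref{eq:equivariance} and \eqref{eq:divergence},
\[
\sum_{k=1}^2\bbE\bigl[\varphi_k(s_kX)-\varphi_k(X)\bigr]\ge\frac16\,\bbE\frac1{1+\|w(X)\|_2}.
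\]
The $k$th summand is at most $2\tv{s_k\nu-\nu}$, which proves the first inequality.

Next let $f_k=D\varphi_k$. If $D(g)\ge2$ and $s\in S$, then Lemma~\ref{lem:edge} gives
\[
|f_k(gs)-f_k(g)|\le1+3D(g)\lambda^{-D(g)}\le2.
\]
The case $D(gs)\ge2$ is symmetric. If both values of $D$ are less than $2$, the difference is at most $4$. Hence $f_k$ is $4$-Lipschitz on $G$, and so $\bbE[f_k(s_kX)-f_k(X)]\le4W(s_k\nu,\nu)$. On the other hand, \eqref{eq:equivariance} and \eqref{eq:divergence} give
\[
\sum_{k=1}^2\bbE\bigl[f_k(s_kX)-f_k(X)\bigr]\ge\frac16\,\bbE\frac{D(X)}{1+\|w(X)\|_2}.\qedhere
\]
\end{proof}

\subsection{Early maxima}

\begin{lemma}\label{lem:early}
There are $c,C>0$ such that, for all large $n$ and all integers $1\le h\le c\sqrt n$, the event
\[
E_h=\bigl\{\lambda^h\le|Y_n|\le C\lambda^h,\quad |Z_n|\le Ch|Y_n|,\quad I_n\le-c\sqrt n\bigr\}
\]
has probability at least $c/\sqrt n$.
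\end{lemma}

The event is realized as follows. The walk climbs to level $h$ while $|J|$ stays of order $h$. It then writes a fixed large element of $A$, and afterwards never climbs higher. The full proof is in Section~\ref{proof:early}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $n$ be large. On $E_h$ we have $1+\|w(X_n)\|_2\le Ch$. Since $|J_n|\le Bn$, we also have
\[
D(X_n)\ge h-I_n-\log_\lambda(1+Ch+Bn)\ge c\sqrt n.
\]
The value of $|Y_n|$ determines $h$ up to a bounded error, so each outcome belongs to a bounded number of the events $E_h$. Consequently,
\begin{equation}\label{eq:logsum}
\bbE\frac1{1+\|w(X_n)\|_2}\ge\frac c{\sqrt n}\sum_{h\le c\sqrt n}\frac1h\ge c\,\frac{\log n}{\sqrt n},\qquad
\bbE\frac{D(X_n)}{1+\|w(X_n)\|_2}\ge c\log n.
\end{equation}
Proposition~\ref{prop:hardy} now gives the theorem for large $n$. The remaining values of $n$ are covered by decreasing $c$, since $\TC_n\ge\TV_n>0$.
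\end{proof}

\begin{corollary}\label{cor:mixtures}
Let $\nu_r=\sum_np_{r,n}\mu_n$ be finite convex combinations such that $\tv{s\nu_r-\nu_r}\to0$ for all $s\in S$. Then $\max_{s\in S}W(s\nu_r,\nu_r)\to\infty$.
\end{corollary}

\begin{proof}
A finite subset of $G$ has infinitely many disjoint translates, so its $\nu_r$-mass tends to zero. Thus $\sum_{n\le N}p_{r,n}\to0$ for each $N$. The lower bounds in Proposition~\ref{prop:hardy} are linear in $\nu$, and \eqref{eq:logsum} concludes the proof.
\end{proof}

\section{Matching upper bounds}\label{sec:upper}

\begin{theorem}\label{thm:upper}
For every lazy, symmetric, finitely supported generating measure $\mu$ on $G$, there is $C$ such that for all $n\ge2$,
\[
\TV_n\le C\,\frac{\log n}{\sqrt n}\qquad\text{and}\qquad\TC_n\le C\log n.
\]
\end{theorem}

For the first bound, we make the projections of two walks to $\bbZ^2$ meet, using the coupling of Mineka \cite{Min73}. The walks then differ by an element of $A$, which has to be removed. The second bound is deduced from the first. The theorem is proved in Section~\ref{proof:upper}, from the two results below.

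\subsection{Removing an element of the abelian kernel}
For a lazy measure, a suitable power $\mu_\ell$ charges any prescribed finite set. Since $\TV_n$ is non-increasing, it is enough to bound the profile of such a power. We may therefore assume that, for some $p\in(0,1/10]$,
\begin{equation}\label{eq:charge}
\mu(g)\ge2p\qquad\text{for all }g\in\{e,\ga,\gb,\gu,\gu^2,\gv,\gv^2\}.
\end{equation}

\begin{proposition}\label{prop:absorb}
Assume \eqref{eq:charge}. If $g=(y,z,0,0)$ and $\|y\|,\|z\|\le\lambda^R$ for an integer $R\ge1$, then for all $n\ge2$,
\[
\tv{g\mu_n-\mu_n}\le C\,\frac{R+\log n}{\sqrt n}.
\]
\end{proposition}

We write the discrepancy as a sum of terms $\pm\lambda^i$. A uniform digit in $\{0,1,2\}$ placed at level $i$ cancels such a term with probability $2/3$. Otherwise it triples the term, which by \eqref{eq:three} splits into two terms at levels $i\pm1$. The resulting branching process is subcritical. The splitting rule is that of a dissipative sandpile; see \cite{SV09} for the relation between such rules and algebraic actions. The proof is in Section~\ref{proof:absorb}.

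\subsection{From total variation to transport}

\begin{theorem}\label{thm:moment}
Consider a walk on any finitely generated group. Suppose that, for all $n\ge1$,
\[
\bbE|X_n|^4\le Kn^2\qquad\text{and}\qquad\TV_n\le\frac{\phi(n)}{\sqrt n},
\]
where $\phi\ge1$ is non-decreasing. Then there is $C$, depending only on $K$, such that
\[
\TC_n\le\max_{s\in S}\sum_x|x|\,|s\mu_n(x)-\mu_n(x)|\le C\phi(n).
\]
\end{theorem}

The proof, in Section~\ref{proof:moment}, is a dyadic recursion on the tail of the gradient.

\subsection{Comparison with prior results}
By Lemma~\ref{lem:digits}, the walk on $G$ is diffusive. The general bounds of \cite{EK10,BDKY15,Gou26} thus give $cn^{-1/2}\le\TV_n\le Cn^{-1/4}$ for a lazy walk. Theorems~\ref{thm:lower} and~\ref{thm:upper} show that neither end is the correct order. In particular, the estimate $\TV_n\le Cn^{-1/2}$ for groups of polynomial growth \cite{HSC93,Ale02} does not extend to all polycyclic groups.

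Theorem~\ref{thm:moment} provides a moment estimate of the kind sought in \cite[Section~2]{Gou26}. It shows that, under diffusive fourth moments, $\TV_n=O(n^{-1/2})$ suffices for bounded transport.

\section{Conclusion}
Transport amenability of a group need not be witnessed by any of its symmetric, finitely supported generating random walks, even when the group is polycyclic and metabelian. On our example, a lazy walk has transport cost of exact order $\log n$ and total variation profile of exact order $(\log n)/\sqrt n$. The lower bound relies on a shear that is driven independently of the dilation. We do not determine whether the cost is bounded on all polycyclic groups without such a shear, nor whether it is $O(\log n)$ on every polycyclic group.

\appendix

\section{Estimates for walks on the integers}\label{sec:Z}
Let $(I_k)$ be a walk on $\bbZ$ started at $0$, whose step distribution is symmetric, is supported in $[-B,B]$, and generates $\bbZ$. For an integer $x\ge0$, put $\sigma_x=\min\{k:I_k>x\}$. The following bounds hold for all $m\ge1$:
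\begin{gather}
\bbP(\sigma_0>m)\ge\frac c{\sqrt m},\qquad \bbP(\sigma_x>m)\le\frac{C(x+1)}{\sqrt m},\label{eq:ruin}\\
\sup_{x\in\bbZ}\bbP(I_m=x)\le\frac C{\sqrt m},\qquad
\max_{|x|\le B}\bbP(I_k\ne x\text{ for all }1\le k\le m)\le\frac C{\sqrt m}.\label{eq:points}
\end{gather}
For \eqref{eq:ruin}, see \cite[Section~5.1]{LL10}. For \eqref{eq:points}, see \cite[Sections~7 and~32]{Spi76}. These bounds imply the standard estimate
\begin{equation}\label{eq:ballot}
\bbP(\sigma_0>m,\ I_m=-x)\le\frac{C(x+1)}{(m+1)^{3/2}},\qquad m,x\ge0.
\end{equation}
Indeed, for $m\ge3$, split the path into three nearly equal parts. The first part stays at or below $0$. The last part, read backwards from its endpoint, stays at or below $x$. Given these two parts, the sum of the middle increments is prescribed. Multiplying the three bounds gives \eqref{eq:ballot}.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:digits}}\label{proof:digits}
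For $i=R,R-1,\dots,1$ in turn, subtract from the current remainder the nearest integer multiple of $\lambda^i$. After step $i$, the remainder has absolute value at most $\lambda^i/2$, so all the digits are bounded. The final remainder $y'$ satisfies $|y'|\le\lambda/2$ and $|\overline{y'}|\le\lambda^R+C$.

Apply the same procedure to $\overline{y'}$. This subtracts bounded multiples of $\lambda^{-R},\dots,\lambda^{-1}$ from $y'$, and leaves a remainder $y''$ with $\|y''\|\le C$. Such an element is an integer combination of $1$ and $\lambda$ with bounded coefficients. This proves the first statement.

Next, $(y,0,0,0)=\prod_{i=-R}^R\ga^i\gu^{c_i}\ga^{-i}$. The powers of $\ga$ telescope, so this word has length at most $CR$. The same applies to $(0,z,0,0)$, with $\gv$ in place of $\gu$. Since $(y,z,i,j)=(y,0,0,0)(0,z,0,0)\ga^i\gb^j$, the second statement follows.

Finally, let $M_n=\max_{k\le n}|I_k|$. By \eqref{eq:YZ},
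\begin{equation}\label{eq:size}
\|Y_n\|,\ \|Z_n\|\le Cn^2\lambda^{M_n}.
\end{equation}
Hence $|X_n|\le C(\log(n+1)+M_n+|J_n|)$, and Doob's inequality gives the third statement.\qed

\subsection{Proof of Lemma~\ref{lem:edge}}\label{proof:edge}
Let $g=(y,z,i,j)$, and put
\[
\varepsilon=\lambda^{-D(g)}=\frac{\lambda^i(1+|z/y-j|)}{|y|}\le\lambda^{-2}<\frac16.
\]
Right multiplication by $\ga^{\pm1}$ or $\gb^{\pm1}$ changes only $i$ or $j$. It fixes $w$, and changes $D$ by at most $1$ or at most $\log_\lambda2<1$, respectively. Right multiplication by $\gv^{\pm1}$ fixes $y$ and changes $z/y$ by $\lambda^i/|y|\le\varepsilon$.

Right multiplication by $\gu^{\pm1}$ gives $y'=y\pm\lambda^i$ and $z'=z\pm\lambda^ij$. Hence $|y'/y-1|\le\varepsilon$ and
\[
\Bigl|\frac{z'}{y'}-\frac zy\Bigr|=\frac{\lambda^i|j-z/y|}{|y'|}\le\frac{\varepsilon}{1-\varepsilon}\le2\varepsilon .
\]
In the last two cases, each coordinate of $w$ changes by at most $2\varepsilon$. Therefore $w$ moves by at most $3\varepsilon$, and $D$ changes by at most $2\varepsilon+2\varepsilon/\log\lambda<1$.\qed

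\subsection{Proof of Lemma~\ref{lem:early}}\label{proof:early}
We split the trajectory into three pieces.

\paragraph{The ascent.}
Let $T=\min\{k:I_k\ge h\}$, so that $h\le I_T<h+B$. By strict convexity, $\theta=\bbE\lambda^{i_1}-1$ is positive. The process $\lambda^{I_m}-\theta\sum_{k<m}\lambda^{I_k}$ is a martingale. Stopping it at $T\wedge m$ and letting $m\to\infty$ gives
\[
\bbE\sum_{k<T}\lambda^{I_k}\le\theta^{-1}\lambda^{h+B}.
\]
For an integer $K\ge1$, we have $\bbP(T>Kh^2)\le C/\sqrt K$ by \eqref{eq:ruin}. Kolmogorov's inequality gives $\bbP(\max_{k\le Kh^2}|J_k|>Kh)\le C/K$. We can thus fix $K$, independent of $h$, such that the event
\[
\mathcal A=\Bigl\{T\le Kh^2,\quad \max_{k\le T}|J_k|\le Kh,\quad \sum_{k<T}\lambda^{I_k}\le K\lambda^h\Bigr\}
\]
has probability at least $1/2$. On $\mathcal A$, \eqref{eq:YZ} gives $|Y_T|\le BK\lambda^h$ and $|Z_T|\le Ch\lambda^h$.

\paragraph{The descent.}
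We claim that there are $c_1,K'>0$ such that, for all large $m$,
\begin{equation}\label{eq:descent}
\bbP\bigl(I_m\le-c_1\sqrt m,\quad |Y_m|+|Z_m|\le K'\bigr)\ge\frac c{\sqrt m}.
\end{equation}
Since $|J_k|\le Bk$, we have $|Y_m|+|Z_m|\le2B^2\sum_{k<m}(k+1)\lambda^{I_k}$. We use the subadditivity of $t\mapsto t^{1/4}$, the Markov property at time $k$, and the bounds \eqref{eq:ruin} and \eqref{eq:ballot}:
\begin{align*}
\bbE\bigl[(|Y_m|+|Z_m|)^{1/4};\ \sigma_0>m\bigr]
&\le C\sum_{k<m}(k+1)^{1/4}\sum_{x\ge0}\lambda^{-x/4}\,\frac{x+1}{(k+1)^{3/2}}\cdot\frac{x+1}{\sqrt{m-k}}\\
&\le C\sum_{k<m}\frac1{(k+1)^{5/4}\sqrt{m-k}}\le\frac C{\sqrt m}.
\end{align*}
By Markov's inequality,
\[
\bbP(\sigma_0>m,\ |Y_m|+|Z_m|>K')\le\frac{C}{K'^{1/4}\sqrt m}.
\]
Moreover, \eqref{eq:ballot} gives
\[
\bbP(\sigma_0>m,\ I_m>-c_1\sqrt m)\le\frac{C(c_1\sqrt m+1)^2}{m^{3/2}}.
\]
For large $K'$, small $c_1$ and large $m$, these two probabilities add up to at most half of $\bbP(\sigma_0>m)\ge c/\sqrt m$. This proves \eqref{eq:descent}.

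\paragraph{Joining the pieces.}
Fix an integer $N\ge BK+K'+1$. Since the support of $\mu$ is symmetric and generates $G$, there is $\ell$ with $\mu_\ell(\gu^N)>0$. Let $h\le c\sqrt n$, where $c$ is small, and let $n$ be large, so that $Kh^2+\ell\le n/2$. Consider the event that:
\begin{enumerate}
\item $\mathcal A$ occurs;
\item the next $\ell$ steps have product $\gu^N$;
\item the product $(Y',Z',I',J')$ of the remaining $m=n-T-\ell\ge n/2$ steps satisfies the conditions in \eqref{eq:descent}.
\end{enumerate}
By the strong Markov property, this event has probability at least $c/\sqrt n$. On it,
\[
Y_n=Y_T+\lambda^{I_T}(N+Y'),\qquad Z_n=Z_T+\lambda^{I_T}\bigl(Z'+J_T(N+Y')\bigr),\qquad I_n=I_T+I'.
\]
It follows that
\[
\lambda^h\le(N-K'-BK)\lambda^h\le|Y_n|\le C\lambda^h,\qquad |Z_n|\le Ch\lambda^h\le Ch|Y_n|.
\]
Finally, $I_n\le h+B-c_1\sqrt{n/2}\le-c\sqrt n$, provided that $c$ is small enough.\qed

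\subsection{Proof of Proposition~\ref{prop:absorb}}\label{proof:absorb}
By \eqref{eq:charge}, the steps can be generated independently as follows. With probability $3p$, the step is a \emph{$\gu$-step} $\gu^\beta$, with $\beta$ uniform on $\{0,1,2\}$. With probability $3p$, it is a \emph{$\gv$-step} $\gv^\beta$, with $\beta$ uniform on the same set. Otherwise, it is an ordinary step, drawn from the normalized remainder of $\mu$.

The \emph{skeleton} consists of the types of the first $n$ steps and the values of the ordinary ones. It determines $(I_k,J_k)_{k\le n}$. We say that step $k$ takes place at level $I_{k-1}$.

For an integer $\rho\ge1$, let $\mathcal F(\rho)$ be the following random forest. It has $C_0$ roots at each level in $[-\rho,\rho]$. Independently of the others, a vertex at level $i$ has no child with probability $2/3$. Otherwise it has two children, at levels $i-1$ and $i+1$. Put $d=\lceil3\log n\rceil$.

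\begin{lemma}\label{lem:supply}
Let $\mathcal F(\rho)$ be independent of the skeleton, and let $N_i$ be its number of vertices at level $i$. Let $K_i$ be the number of $\gu$-steps at level $i$ up to time $n$. With probability at least $1-C(\rho+\log n)/\sqrt n$, all vertices have levels in $[-\rho-d,\rho+d]$ and $N_i\le K_i$ for every $i$. The same holds for $\gv$-steps.
\end{lemma}

\begin{proof}
Generation $k$ has expected size $C_0(2\rho+1)(2/3)^k$. Hence $\sum_i\bbE N_i\le C\rho$, and generation $d$ is empty except with probability $C\rho/n$.

Let $L=\rho+d$, and let $\tau_i$ be the first time at which the level is within distance $B$ of $i$. By \eqref{eq:ruin}, except with probability $CL/\sqrt n$, the walk goes both above $L$ and below $-L$ by time $n/2$. In that case, $\tau_i\le n/2$ for all $|i|\le L$.

Fix $i$. By \eqref{eq:points}, the time $V$ from $\tau_i$ until the first visit to $i$ satisfies $\bbE[V\wedge n]\le C\sqrt n$. From then on, the excursions from $i$ are independent and identically distributed. With probability $3p$, an excursion consists of a single $\gu$-step. The number of other excursions between two such steps is geometric. Their lengths are independent of this number and have tails at most $C/\sqrt m$, again by \eqref{eq:points}.

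It follows that the time $V_N$ from $\tau_i$ until the completion of $N\ge1$ further $\gu$-steps at level $i$ satisfies $\bbE[V_N\wedge n]\le CN\sqrt n$. By the strong Markov property and Markov's inequality,
\[
\bbP(\tau_i\le n/2,\ K_i<N)\le\frac{CN}{\sqrt n}.
\]
This is also true for $N=0$. Since the forest is independent of the skeleton, we may take $N=N_i$ and sum over $|i|\le L$. The total is at most $C\rho/\sqrt n$.
\end{proof}

We now couple two walks $X$ and $X'$. They share the skeleton, and they use digits $\beta_k$ and $\beta'_k$ at the sets $\mathcal U$ and $\mathcal V$ of $\gu$-steps and $\gv$-steps. Put $\Delta_k=\beta'_k-\beta_k$. By \eqref{eq:YZ}, we have $gX'_n=X_n$ if and only if
\begin{equation}\label{eq:cancel}
y+\sum_{k\in\mathcal U}\Delta_k\lambda^{I_{k-1}}=0\qquad\text{and}\qquad
\tilde z+\sum_{k\in\mathcal V}\Delta_k\lambda^{I_{k-1}}=0,
\end{equation}
where $\tilde z=z+\sum_{k\in\mathcal U}\Delta_kJ_{k-1}\lambda^{I_{k-1}}$. We condition on the skeleton and assign the digits in two rounds, not in chronological order.

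\paragraph{First round.}
By Lemma~\ref{lem:digits}, $y$ is a sum of \emph{tokens} $\epsilon\lambda^i$ with $\epsilon=\pm1$, with at most $C_0$ tokens at each level $|i|\le R$. Attach them to distinct roots, of the same level, in an independent forest $\mathcal F(R)$. We treat the tokens one at a time, in breadth-first order.

To treat $\epsilon\lambda^i$, take the first unused $k\in\mathcal U$ at level $i$. If there is none, or if $|i|>R+d$, stop and declare failure. Otherwise, reveal whether the vertex of the token has children.
\begin{itemize}
\item If it does, set $\beta_k=0$ when $\epsilon=1$, and $\beta_k=2$ when $\epsilon=-1$.
\item If it does not, choose $\beta_k$ uniformly among the other two digits.
\end{itemize}
In both cases, let $\beta_k'\in\{0,1,2\}$ be congruent to $\beta_k-\epsilon$ modulo $3$.

If the vertex has no child, then $\Delta_k=-\epsilon$, and the token is cancelled. If it has children, then $\Delta_k=2\epsilon$, and the token becomes
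\[
3\epsilon\lambda^i=\epsilon\lambda^{i-1}+\epsilon\lambda^{i+1}.
\]
We attach these two new tokens to the children. At the end of the round, every unused $k\in\mathcal U$ receives an independent uniform digit $\beta_k=\beta'_k$.

On the event of Lemma~\ref{lem:supply}, the round ends without failure and with no token left, so the first equation in \eqref{eq:cancel} holds. Moreover, $\Delta_k\ne0$ only at levels of absolute value at most $R+d$. Therefore
\[
\|\tilde z\|\le\lambda^R+2Bn^2\lambda^{R+d}\le\lambda^{R'}
\]
for a deterministic integer $R'\le R+C\log n$.

\paragraph{Second round.}
If the first round succeeds, apply the same procedure to $\tilde z$, using $\mathcal V$ and a new independent forest $\mathcal F(R')$. If it fails, give every $k\in\mathcal V$ an independent uniform digit $\beta_k=\beta'_k$. The digits of $\tilde z$ depend on the skeleton. However, the event of Lemma~\ref{lem:supply} concerns the whole forest, so it guarantees success whichever roots are used.

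\paragraph{The marginals.}
Each index $k$ is selected using only information that has already been revealed. Given this information, $\beta_k$ is uniform, and so is $\beta_k'$. Thus, conditionally on the skeleton, each of the two digit sequences consists of independent uniform variables, and both $X_n$ and $X'_n$ have law $\mu_n$. By Lemma~\ref{lem:supply},
\[
\bbP(gX_n'\ne X_n)\le C\,\frac{R+\log n}{\sqrt n}.\tag*{\qed}
\]

\subsection{Proof of Theorem~\ref{thm:moment}}\label{proof:moment}
Fix $s\in S$. Let $\gamma_m=s\mu_m-\mu_m$, with $\mu_0=\delta_e$, and put $t(m,r)=\sum_{|x|>r}|\gamma_m(x)|$. Let $1\le m\le n$ and $m'=\lfloor m/2\rfloor$. Then $\gamma_m=\gamma_{m'}*\mu_{m-m'}$ and $\|\gamma_{m'}\|_1\le4\phi(n)/\sqrt m$. Hence, for $r>0$,
\[
t(m,r)\le t(m',0.9r)+\|\gamma_{m'}\|_1\,\bbP\bigl(|X_{m-m'}|>0.1r\bigr)\le t(m',0.9r)+C\phi(n)\frac{m^{3/2}}{r^4}.
\]
Starting from $m=n$, iterate this inequality $q=\lfloor\log_2n\rfloor+1$ times, until the time index is zero. We have $t(0,r)\le r^{-4}$ and $0.9^{-4}<2$, so that
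\[
t(n,r)\le\frac{2^q}{r^4}+C\phi(n)\frac{n^{3/2}}{r^4}\sum_{k\ge0}\bigl(2^{-3/2}\cdot0.9^{-4}\bigr)^k\le C\phi(n)\frac{n^{3/2}}{r^4}.
\]
It follows that
\[
\sum_x|x|\,|\gamma_n(x)|=\int_0^\infty t(n,r)\,dr\le2\sqrt n\,\TV_n+\int_{\sqrt n}^\infty t(n,r)\,dr\le C\phi(n).
\]
The bound on $\TC_n$ follows from \eqref{eq:routing}.\qed

\subsection{Proof of Theorem~\ref{thm:upper}}\label{proof:upper}
To bound $\TV_n$, we may assume \eqref{eq:charge} and $n\ge4$. Proposition~\ref{prop:absorb} covers the generators $\gu$ and $\gv$. A generator and its inverse give the same distance, so it remains to consider $s\in\{\ga,\gb\}$.

Couple the steps of two walks $X$ and $X'$ as follows. With probability $p$ they are $(s,e)$, and with probability $p$ they are $(e,s)$. Otherwise they are equal, and drawn from the normalized remainder $\mu-p\delta_e-p\delta_s$. The projections of $sX'_k$ and $X_k$ to $\bbZ^2$ differ in only one coordinate. Their difference is a lazy simple random walk started at $1$. Its hitting time $T$ of zero therefore satisfies $\bbP(T>m)\le C/\sqrt m$.

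Let $M=1+\max_{k\le T}\max\{|I_k|,|I'_k|\}$. Both $I$ and $I'$ are martingales with bounded increments in the filtration of the coupling. For integers $r\ge1$, Doob's inequality gives
\[
\bbP(M>r+1)\le\bbP(T>r^2)+\frac{C\,\bbE[T\wedge r^2]}{r^2}\le\frac Cr.
\]
Consequently, $\bbE[M\wedge\sqrt n]\le C\log n$.

On the event $\{T\le n/2\}$, the element $g=X_T^{-1}sX'_T$ lies in $A$. By \eqref{eq:size} and the group law, its two coordinates have norm at most $Cn^3\lambda^{2M}$. Given the history up to time $T$, the conditional laws of $sX'_n$ and $X_n$ are $X_Tg\mu_{n-T}$ and $X_T\mu_{n-T}$. By Proposition~\ref{prop:absorb}, their total variation distance is at most
\[
\min\Bigl\{1,\ C\,\frac{M+\log n}{\sqrt n}\Bigr\}.
\]
Taking expectations, we obtain
\[
\tv{s\mu_n-\mu_n}\le\bbP(T>n/2)+C\,\frac{\bbE[M\wedge\sqrt n]+\log n}{\sqrt n}\le C\,\frac{\log n}{\sqrt n}.
\]
This proves the bound on $\TV_n$. The bound on $\TC_n$ now follows from Lemma~\ref{lem:digits} and Theorem~\ref{thm:moment}, applied to the original measure with $\phi(n)=C\log(n+1)$.\qed

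\end{document}
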